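\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\bZ}{\mathbf Z}

\title{A Short Proof of the Diffusion Time Bounds\\ for Random Walks in $d$-Dimensional Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $m$ agents walk independently on $\{-n,\dots,n\}^d$ from uniform starting points, and that a message, at first known to one of them, is passed on at every meeting. Lam, Liu, Mitzenmacher, Sun and Wang determined, up to polylogarithmic factors, how long the message takes to reach everyone when $d\ge3$. We give a short proof of their theorem. The lower bound follows from one first-moment recursion, and the upper bound from one growth lemma for a pair of adjacent cubes. The argument treats all $d\ge 3$ and both sides of the phase transition together, including the window left open in the original theorem. It also gives the diffusion time up to constant factors when $m\to\infty$ and the density of agents is at most $\log^{-2}n$.
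\end{abstract}

\section{Introduction}

Place $m$ agents independently and uniformly in the grid $\cV^d=\{-n,\dots,n\}^d$ and let them perform independent random walks. One agent starts out infected, and an agent that comes within distance one of an infected agent is infected from then on. The \emph{diffusion time} is the first time at which no uninfected agent remains.

Kesten and Sidoravicius~\cite{KS} proved that an infection of this kind spreads at linear speed on $\bZ^d$ when the density of agents is fixed. For finite grids and vanishing density, Pettarin et al.~\cite{PPPU} treated $d\le2$. The work closest to ours is that of Lam, Liu, Mitzenmacher, Sun and Wang~\cite{LLMSW}, who found the diffusion time for $d\ge3$ up to polylogarithmic factors and wrote out the proof for $d=3$. Two later papers obtain constant-factor bounds in related settings. Gracar and Stauffer~\cite{GS} show by multi-scale percolation that the flooding time on a torus of side $n$ is $\Theta(n)$ at fixed density. Fukushima and Kubota~\cite{FK} show that in the frog model, where uninfected agents stand still, the speed at small density $\lambda$ has order $\sqrt\lambda$ for $d\ge3$. Neither result covers the theorem of~\cite{LLMSW}, and we know of no other proof of it.

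The original lower bound uses islands of nearby agents, a modified infection rule, and stopped diffusion trees. The original upper bound uses a collision estimate for many walks, an isoperimetric inequality, and a division of the configurations into four types. The sparse case needs a further argument based on mixing times. The proof below needs none of these. Its only outside inputs are the Chernoff bound, McDiarmid's inequality, and the Gaussian estimates for a single simple random walk, all stated in Appendix~\ref{app:review}.

\subsection{The model and results}

Fix $d\ge3$. Write $N=(2n+1)^d$ for the number of sites, assume $2\le m\le N$, and let $\lambda=m/N$ be the density. At each step a walk on $\cV^d$ picks one of the $2d$ directions uniformly. It moves in that direction if it can, and otherwise stays put. The transition matrix is symmetric, so the uniform distribution is stationary. We write $x\sim y$ if $\|x-y\|_1\le1$.

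\begin{definition}[Diffusion time]
Let $S^1,\dots,S^m$ be independent walks on $\cV^d$ with uniform starting points. Agents $a$ and $b$ \emph{meet} at time $t$ if $S^a_t\sim S^b_t$. The sets of infected agents are
\[
I_0=\{1\},\qquad I_t=I_{t-1}\cup\{b: S^b_t\sim S^a_t\text{ for some }a\in I_{t-1}\},
\]
and the diffusion time is $T=\inf\{t:|I_t|=m\}$.
\end{definition}

The main result of Lam et al.\ is the following. A tilde hides powers of $\log n$, and ``with high probability'' means with probability at least $1-n^{-\gamma}$ for every fixed $\gamma$ and large $n$.

\begin{theorem}[{\cite[Theorem 1.3]{LLMSW}}]\label{thm:old}
For some constant $c$ the following holds. If $cn^{d-2}\log^2n<m<n^d$, then $T=\tilde\Theta(n^{d/2+1}m^{-1/2})$ with high probability. If $m<cn^{d-2}\log^{-2}n$, then $T=\tilde O(n^d/m)$ with high probability and $T=\tilde\Omega(n^d/m)$ with probability $1-o(1)$.
\end{theorem}

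We prove it in a stronger form. From now on $c$ and $C$ are positive constants that depend only on $d$ and may change from line to line. Logarithms are natural.

\begin{theorem}\label{thm:main}
Let $n$ be sufficiently large.
\begin{enumerate}
\item[(i)] If $m\ge n^{d-2}$, then with probability at least $1-2e^{-\log^2n}$,
\[
c\,n^{d/2+1}m^{-1/2}\log^{-2}n\ \le\ T\ \le\ C\,n^{d/2+1}m^{-1/2}\log^2n .
\]
\item[(ii)] If $m\le n^{d-2}$, then $T\le C(n^d/m)\log^2n$ with probability at least $1-e^{-\log^2n}$. Moreover, $\Pr[T\le\varepsilon n^d/m]\le C\varepsilon$ for all $0<\varepsilon\le1$.
\item[(iii)] If $\lambda\le\log^{-2}n$, then with probability at least $1-Cm^{-1/4}$,
\[
c\left(\frac n{\sqrt\lambda}+\frac{\log m}\lambda\right)\le T\le C\left(\frac n{\sqrt\lambda}+\frac{\log m}\lambda\right).
\]
\end{enumerate}
\end{theorem}

Parts (i) and (ii), with $\varepsilon=1/\log n$, contain Theorem~\ref{thm:old} and leave no gap between its two ranges. Part (iii) places the phase transition at $m=\Theta(n^{d-2}\log^2n)$. Sections~\ref{sec:lower} and~\ref{sec:upper} prove tail bounds valid for every $m$, and Section~\ref{sec:cases} obtains the three parts by substitution.

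\section{Preliminaries on random walks}\label{sec:prelim}

This section states the two estimates needed for the upper bound. Their proofs are in Appendix~\ref{app:walks}.

Let $L\ge L_0$ be an integer, where $L_0$ is a large constant depending only on $d$, and put
\[
\tau=L^2,\qquad \ell=\min\{L,2n+1\},\qquad v=\ell^d,\qquad k=\lceil v/\tau\rceil .
\]
No constant in this section depends on $L$.

\begin{definition}[Cubes]
A \emph{cube} is any translate of $\{1,\dots,\ell\}^d$ contained in $\cV^d$. Two cubes are \emph{adjacent} if they differ by a translation of $L_\infty$-norm at most $\ell$.
\end{definition}

Cubes may overlap, each is adjacent to itself, and there are at most $N$ of them. If $L\ge2n+1$, the whole grid is the only cube. The first lemma says that a walk spreads over the adjacent cubes in time $\tau$, whether or not it starts near the boundary.

\begin{lemma}\label{lem:one}
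Let $S$ be a walk on $\cV^d$ started at $x$.
\begin{enumerate}
\item[(a)] For all $y$ and all $s\ge0$, $\Pr[S_s\sim y]\le C\big((s+1)^{-d/2}+1/v\big)$. In particular, $\Pr[S_s\sim y]\le C/v$ for $s\ge\tau$.
\item[(b)] If $Q,Q'$ are adjacent cubes, $x\in Q$, $y\in Q'$ and $\tau\le s\le2\tau$, then $\Pr[S_s\sim y]\ge c/v$ and $\Pr[S_s\in Q']\ge c$.
\end{enumerate}
\end{lemma}

The second lemma, a second-moment computation, explains the choice of $k$: it takes about $k$ agents in a cube to catch another one with constant probability.

\begin{lemma}\label{lem:meet}
There are constants $0<c_1<1<C_1$, depending only on $d$, such that the following hold.
\begin{enumerate}
\item[(a)] Let $Q,Q'$ be adjacent cubes and $1\le j\le k$. Start a set $A$ of $j$ agents and one further agent $b$ at arbitrary points of $Q$. Let $\cE_b$ be the event that $b$ meets an agent of $A$ during $(\tau,2\tau]$ and lies in $Q'$ at time $3\tau$. Then $\Pr[\cE_b]\ge c_1j/k$.
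\item[(b)] From any starting point, a walk meets a given deterministic trajectory during $(\tau,2\tau]$ with probability at most $C_1/k$.
\end{enumerate}
\end{lemma}

\section{Lower bound}\label{sec:lower}

Put $\kappa=e(2d+1)$. The first bound below limits how fast the infection travels, and the second limits how fast it multiplies.

\begin{theorem}\label{thm:lower}
For $\sqrt\lambda\le\theta\le1$ and $t\ge0$,
\begin{align}
\Pr\left[T\le\frac{n}{(4\kappa+2)\theta}\right]&\le2^{1-m}+2e^{-\theta n/4},\label{eq:travel}\\
\Pr[T\le t]&\le\frac{e^{\kappa\lambda t}-1}{m-1}.\label{eq:count}
\end{align}
\end{theorem}

Whereas \cite{LLMSW} confines the infection over short intervals and joins the estimates, we sum over all the chains of agents that could carry it. Once a chain is fixed, an agent entering it is uniform and independent of the earlier members. We therefore need no control of the configuration.

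This is the method of genealogical paths of Kesten and Sidoravicius~\cite[Theorem~1]{KS}. Chains are also used in~\cite{FK} to obtain the order $\sqrt\lambda$ for frogs. We keep track of $\lambda$ with an exponential weight, as one does for branching random walks.

\subsection{A weighted count of infected agents}

\begin{lemma}\label{lem:weight}
Condition on $S^1_0=z$. Let $0\le\theta\le1$ and $f(x)=\cosh(\theta(x_1-z_1))$, where the subscript denotes the first coordinate. For every integer $t\ge0$,
\[
\E\sum_{a\in I_t}f(S^a_t)\le\exp\big((\theta^2/2+\kappa\lambda)t\big).
\]
\end{lemma}

\begin{proof}
The weight has two properties. First, one step of a walk multiplies its expectation by at most $\cosh\theta$. On $\bZ^d$ this follows from $\cosh(u+\theta)+\cosh(u-\theta)=2\cosh\theta\cosh u$. It remains true on $\cV^d$, because a step blocked by the boundary would not have decreased $|x_1-z_1|$. Second, $\sum_{y\sim x}f(y)\le\kappa f(x)$, since the sum has at most $2d+1$ terms, each at most $e^\theta f(x)$.

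A \emph{chain} of length $t$ is a sequence of agents $w=(w_0,\dots,w_t)$ with $w_0=1$, in which each later entry either repeats the preceding entry or differs from all earlier ones. It is \emph{open} if $S^{w_s}_s\sim S^{w_{s-1}}_s$ for $1\le s\le t$. By induction, every $a\in I_t$ ends an open chain of length $t$ with all entries in $I_t$. Indeed, if $a\in I_{t-1}$ we repeat the last entry of its chain, and otherwise we append $a$ to the chain of an agent that infects it. So it suffices to bound
\[
Z_t=\sum_{w\text{ of length }t}F(w),\qquad\text{where } F(w)=\E\big[f(S^{w_t}_t);\ w\text{ is open}\big].
\]

Fix a chain $w$ of length $t$ and consider its extensions. By the Markov property and the first property of $f$,
\[
F(w,w_t)=\E\big[f(S^{w_t}_{t+1});\ w\text{ is open}\big]\le\cosh\theta\cdot F(w).
\]
If $a$ does not occur in $w$, then $S^a_{t+1}$ is uniform and independent of the walks of the agents in $w$. The second property then gives $F(w,a)\le(\kappa/N)F(w,w_t)$. There are at most $m$ such $a$, so
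\[
Z_{t+1}\le(1+\kappa\lambda)\cosh\theta\cdot Z_t\le e^{\kappa\lambda+\theta^2/2}Z_t .
\]
Since $Z_0=1$, the lemma follows.
\end{proof}

\subsection{From the count to the diffusion time}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For \eqref{eq:travel}, condition on $S^1_0=z$ and let $t=\lfloor n/((4\kappa+2)\theta)\rfloor$. The slab $\{x:|x_1-z_1|<n/2\}$ contains at most half of the sites. Hence agents $2,\dots,m$ all lie in it at time $t$ with probability at most $2^{1-m}$. If one of them lies outside and $T\le t$, then $\sum_{a\in I_t}f(S^a_t)\ge\frac12e^{\theta n/2}$. As $\lambda\le\theta^2$, Lemma~\ref{lem:weight} bounds the mean of this sum by $e^{\theta n/4}$. Markov's inequality gives \eqref{eq:travel}.

For \eqref{eq:count}, the lemma with $\theta=0$ gives $\E|I_{\lfloor t\rfloor}|\le e^{\kappa\lambda t}$. Apply Markov's inequality to $|I_{\lfloor t\rfloor}|-1$.
\end{proof}

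\section{Upper bound}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For every $h\ge\log m$, with probability at least $1-e^{-h}$,
\[
T\le C\left(\frac n{\sqrt\lambda}+\frac h\lambda+nh+h^3\right).
\]
\end{theorem}

We use the notation of Section~\ref{sec:prelim} and divide time into \emph{rounds} of length $3\tau$. A cube is \emph{full} if it contains at least $k$ infected agents. We show that some cube becomes full, that fullness passes to adjacent cubes in each round, and that the full cubes then catch every remaining agent.

Passing an infection from cell to cell is the method of~\cite{CPS,PPPU} in the plane. Lam et al.~\cite[Appendix~E.2]{LLMSW} consider it for $d=3$ and identify an obstacle: the infected agents may scatter before the first cell has enough of them. They therefore follow the total number of infected agents, which leads to their isoperimetric argument. We get around the obstacle by counting only those agents that end the round in a prescribed cube. This loses a constant factor, which is recovered by enlarging $L$ by a constant factor. The resulting lemma holds for any number of infected agents between $1$ and $k$, so it serves both to fill the first cube and to fill the others.

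The length scale $\lambda^{-1/2}$, the counting of meetings, and the density condition are as in~\cite{LLMSW}. Events of the form ``meet an infected agent, then move to a nearby cube'' appear in~\cite{GS} for one infected agent at fixed density. A recursion that multiplies active particles while moving them toward a target is used in~\cite{FK}.

\begin{lemma}[Growth in one round]\label{lem:grow}
There are constants $0<\alpha<1$ and $M_0$, depending only on $d$, such that the following holds for all integers $M\ge M_0$ and $1\le j\le k$. Let $Q,Q'$ be adjacent cubes. Suppose that at the start of a round $Q$ contains at least $(M+1)k$ agents, at least $j$ of them infected. Then, given the past, with probability at least $1-e^{-\alpha j}$ the cube $Q'$ contains at least $\alpha Mj$ infected agents at the end of the round.
\end{lemma}

\begin{proof}
Condition on the past and measure time from the start of the round. Choose in $Q$ a set $A$ of $j$ infected agents and a disjoint set $U$ of $Mk$ agents, infected or not. Let $Y$ be the number of $b\in U$ for which the event $\cE_b$ of Lemma~\ref{lem:meet} occurs. Each such $b$ ends the round infected and in $Q'$.

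Given the trajectories of $A$, the events $\cE_b$ are independent. Let $\mu$ be the conditional mean of $Y$; it is a function of these $j$ independent trajectories. By Lemma~\ref{lem:meet}(a), $\E\mu\ge c_1Mj$. By Lemma~\ref{lem:meet}(b), replacing one trajectory changes the conditional probability of each $\cE_b$ by at most $C_1/k$, and so changes $\mu$ by at most $C_1M$. McDiarmid's inequality gives
\[
\Pr[\mu\le c_1Mj/2]\le e^{-2\alpha j},\qquad\text{where }\alpha=\frac{c_1^2}{4C_1^2}\le\frac{c_1}4 .
\]
When $\mu>c_1Mj/2$, the Chernoff bound shows that $Y\le c_1Mj/4$ has conditional probability at most $e^{-c_1Mj/16}$. Therefore
\[
\Pr[Y<\alpha Mj]\le e^{-2\alpha j}+e^{-c_1Mj/16}\le\big(e^{-2\alpha}+e^{-c_1M/16}\big)^j,
\]
which is at most $e^{-\alpha j}$ if $M_0$ is large enough.
\end{proof}

\subsection{From one round to the whole grid}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
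Fix an integer $M\ge M_0$, depending only on $d$, such that
\[
\alpha M\ge1\qquad\text{and}\qquad\rho:=(\alpha M)^{-\alpha}+e^{-\alpha}<1 .
\]
Since $2\le m\le e^h$, there is an integer $R\le Ch$ for which $m\rho^R$ and $m(1-c_1)^R$ are both at most $e^{-h}/3$. Set
\[
L=\big\lceil K(\lambda^{-1/2}+h)\big\rceil,\qquad D=\lceil(2n+1)/\ell\rceil-1\le(2n+1)/L,
\]
where $K\ge L_0$ is a large constant, depending only on $d$, to be fixed in Step~2. Any cube can be reached from any other in $D$ moves between adjacent cubes. We show that $2R+D$ rounds suffice. Their total length is at most $C(nL+hL^2)$, which gives the stated bound.

Call time $3\tau r$ \emph{checkpoint} $r$. A checkpoint is \emph{dense} if every cube then contains at least $(M+1)k$ agents. Consider three bad events.
\begin{itemize}
\item[$B_1$:] Checkpoints $0,\dots,R$ are all dense, but no cube is full at any of them.
\item[$B_2$:] For some $r\le2R+D$, either checkpoint $r$ is not dense, or a cube that is full at checkpoint $r$ has an adjacent cube that is not full at checkpoint $r+1$.
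\item[$B_3$:] All cubes are full at checkpoints $R+D,\dots,2R+D$, but some agent is uninfected at the last of them.
\end{itemize}
Suppose none of these occurs. Then some cube is full by checkpoint $R$, all cubes are full at checkpoints $R+D,\dots,2R+D$, and every agent is infected after $2R+D$ rounds. So it is enough to bound each probability by $e^{-h}/3$.

If $k=1$, the grid is the only cube and it is always full, so only $B_3$ has to be excluded. In Steps 1 and 2 we may thus assume $k\ge2$, which implies $k\le2v/\tau$.

\medskip\noindent\emph{Step 1: one cube becomes full.}
Let $J_r\ge1$ be the largest number of infected agents in a cube at checkpoint $r$. Let $H_r$ be the event that checkpoints $0,\dots,r$ are dense and have no full cube. On $H_r$, apply Lemma~\ref{lem:grow} with $j=J_r$, taking for $Q=Q'$ a cube that attains the maximum. Since $J_{r+1}\ge1$ and $e^j\ge ej$,
\[
\E\big[J_{r+1}^{-\alpha}\,\big|\,\text{the past up to checkpoint }r\big]\le(\alpha Mj)^{-\alpha}+e^{-\alpha j}\le\rho\,J_r^{-\alpha}.
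\]
As $H_{r+1}\subseteq H_r$, induction gives $\E[J_R^{-\alpha};H_R]\le\rho^R$. Now $B_1=H_R$ and $J_R^{-\alpha}\ge1/m$, so $\Pr[B_1]\le m\rho^R\le e^{-h}/3$.

\medskip\noindent\emph{Step 2: fullness spreads.}
By stationarity, the number of agents in a given cube at a given checkpoint is binomial with mean $\lambda v\ge\lambda\tau k/2\ge K^2k/2$. Take $K^2\ge\max\{4(M+1),16\}$. If the grid is the only cube, then it always holds $\lambda v\ge(M+1)k$ agents and stays full once it is full. In that case $B_2$ is empty.

Otherwise $\ell=L<2n+1$ and $k=L^{d-2}\ge Kh$. By the Chernoff bound, a given cube has fewer than $(M+1)k$ agents at checkpoint $r$ with probability at most $e^{-K^2k/16}\le e^{-\alpha k}$. Next fix adjacent cubes $Q,Q'$. By Lemma~\ref{lem:grow} with $j=k$, the probability that checkpoint $r$ is dense, $Q$ is full at $r$, and $Q'$ is not full at $r+1$ is also at most $e^{-\alpha k}$. A union bound gives
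\[
\Pr[B_2]\le2(2R+D+1)N^2e^{-\alpha Kh}.
\]
In this case $e^h\ge m=\lambda(2n+1)^d\ge\lambda L^2(2n+1)\ge2n+1$. Hence the factor in front of the exponential is at most $e^{Ch}$, with $C$ independent of $K$. For large $K$ we get $\Pr[B_2]\le e^{-h}/3$.

\medskip\noindent\emph{Step 3: the remaining agents are caught.}
Suppose that all cubes are full at some checkpoint and that agent $b$ is uninfected. Then $b$ shares a cube with $k$ infected agents. By Lemma~\ref{lem:meet}(a) with $j=k$, it is infected in the next round with conditional probability at least $c_1$. Iterating over $R$ rounds and summing over $b$ gives $\Pr[B_3]\le m(1-c_1)^R\le e^{-h}/3$.
\end{proof}

\section{The dense and sparse cases}\label{sec:cases}

It remains to choose the parameters in the two tail bounds. Note that $n/\sqrt\lambda=\Theta(n^{d/2+1}m^{-1/2})$ and $1/\lambda=\Theta(n^d/m)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
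For large $n$, the value $h=\log^2n$ satisfies $h\ge\log m$ and $h^2\le n$. Since $\lambda\le1$, Theorem~\ref{thm:upper} gives
\begin{equation}\label{eq:up}
T\le C\left(\frac n{\sqrt\lambda}+\frac1\lambda\right)\log^2n\quad\text{with probability at least }1-e^{-\log^2n}.
\end{equation}

(i) Here $\lambda^{-1/2}\le Cn$, so \eqref{eq:up} is the required upper bound. For the lower bound use \eqref{eq:travel} with $\theta=\max\{\sqrt\lambda,\,8n^{-1}\log^2n\}$. This is at most $1$ and at most $C\sqrt\lambda\log^2n$. Since $m\ge n$, the failure probability is at most $2^{1-n}+2e^{-2\log^2n}\le e^{-\log^2n}$.

(ii) Here $n\le\lambda^{-1/2}$, so \eqref{eq:up} is again the required upper bound. By \eqref{eq:count}, $\Pr[T\le\varepsilon n^d/m]\le e^{\kappa\varepsilon}-1\le C\varepsilon$.

(iii) Apply Theorem~\ref{thm:upper} with $h=\log m$. Since $h\le C\lambda^{-1/2}$, its last two terms are absorbed by the first two, and it fails with probability at most $1/m$. For the lower bound, suppose first that $n/\sqrt\lambda\ge(\log m)/\lambda$. Then \eqref{eq:travel} with $\theta=\sqrt\lambda$ gives $T\ge cn/\sqrt\lambda$ except with probability $2^{1-m}+2m^{-1/4}$. In the opposite case, \eqref{eq:count} gives $T>(\log m)/(2\kappa\lambda)$ except with probability $(\sqrt m-1)/(m-1)\le m^{-1/2}$.
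\end{proof}

\appendix

\section{Probability background}\label{app:review}

The following three results are the only ones we use without proof.

\begin{theorem}[Chernoff bound, see \cite{McD}]
If $Y$ is a sum of independent indicator variables and $\E Y=\mu$, then $\Pr[Y\le\mu/2]\le e^{-\mu/8}$.
\end{theorem}

\begin{theorem}[McDiarmid's inequality \cite{McD}]
Let $g$ be a function of $j$ independent random variables that changes by at most $\delta$ when any one of them is changed. Then $\Pr[g\le\E g-u]\le\exp(-2u^2/(j\delta^2))$ for all $u\ge0$.
\end{theorem}

\begin{theorem}[Gaussian estimates]\label{thm:gauss}
Let $q_s(z)$ be the probability that simple random walk on $\bZ^d$, started at the origin, is at $z$ at time $s\ge1$.
\begin{enumerate}
\item[(a)] For all $z$, $q_s(z)\le Cs^{-d/2}\exp(-c\|z\|_2^2/s)$; see \cite{HS}.
\item[(b)] If $s\ge s_0(d)$, $\|z\|_\infty\le3\sqrt s$ and $\|z\|_1\equiv s\pmod2$, then $q_s(z)\ge cs^{-d/2}$. This is contained in the local central limit theorem \cite[Chapter~2]{LL}.
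\end{enumerate}
\end{theorem}

\section{Proofs of the random walk estimates}\label{app:walks}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
We use the standard reflection of $\bZ^d$ onto the grid. Let $\pi:\bZ\to\{-n,\dots,n\}$ have period $4n+2$, with $\pi(u)=u$ for $|u|\le n$ and $\pi(u)=2n+1-u$ for $n<u\le3n+1$. Applied to each coordinate, $\pi$ maps simple random walk on $\bZ^d$ to the walk on $\cV^d$. Hence
\begin{equation}\label{eq:fold}
\Pr[S_s=y]=\sum_{y'\in\pi^{-1}(y)}q_s(y'-x).
\end{equation}
The set $\pi^{-1}(y)$ consists of $2^d$ cosets of $(4n+2)\bZ^d$, one of which contains $y$.

(a) The case $s=0$ is trivial. For $s\ge1$ and any $u$, we have $\sum_{i\in\bZ}e^{-c(u+(4n+2)i)^2/s}\le C(1+\sqrt s/n)$. So \eqref{eq:fold} and Theorem~\ref{thm:gauss}(a) give
\[
\Pr[S_s=y]\le C(s^{-1/2}+1/n)^d\le C(s^{-d/2}+1/v).
\]
Sum this over the at most $2d+1$ sites within distance one of $y$. For the last claim, note that $\tau^{d/2}\ge v$.

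(b) Suppose first that $\|y-x\|_1\equiv s\pmod 2$. Keep in \eqref{eq:fold} only the points $y'\in y+(4n+2)\bZ^d$ with $\|y'-y\|_\infty\le L$. Their number is $(2\lfloor L/(4n+2)\rfloor+1)^d\ge(L/(2\ell))^d$. Each has the parity of $y$ and satisfies $\|y'-x\|_\infty\le L+2\ell\le3\sqrt s$. By Theorem~\ref{thm:gauss}(b), each contributes at least $cL^{-d}$. Thus $\Pr[S_s=y]\ge c/v$ for every $y\in Q'$ of the right parity. At least $v/3$ sites of $Q'$ have that parity, and every site of $Q'$ is within distance one of such a site. Both claims follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:meet}]
(a) Let $X$ count the pairs $(a,s)$ with $a\in A$, $\tau<s\le2\tau$ and $S^a_s\sim S^b_s$. Put $\xi=j\tau/v$. By independence, the Markov property, and Lemma~\ref{lem:one}(b) applied three times,
\[
\E[X;\cE_b]\ge\sum_{a,s}\sum_{y\in Q}\Pr[S^b_s=y]\,\Pr[S^a_s\sim y]\,\Pr[S_{3\tau-s}\in Q'\mid S_0=y]\ge c\,\xi .
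\]

To bound $\E X^2$, condition on the trajectory of $b$ and use Lemma~\ref{lem:one}(a). Distinct agents of $A$ are independent, so pairs of meetings that involve two of them contribute at most $C\xi^2$. By the Markov property, pairs that involve the same agent contribute at most
\[
2j\tau\cdot\frac Cv\sum_{u=0}^{\tau-1}\left((u+1)^{-d/2}+\frac1v\right)\le C\xi\left(1+\frac\tau v\right)\le C(\xi+\xi^2),
\]
where we used $d\ge3$ to sum the series. The Cauchy--Schwarz inequality now gives
\[
\Pr[\cE_b]\ge\frac{\E[X;\cE_b]^2}{\E X^2}\ge\frac{c\,\xi}{1+\xi}\ge c_1\min\{1,\xi\}\ge\frac{c_1j}k .
\]

(b) By Lemma~\ref{lem:one}(a) and a union bound over the $\tau$ times, the probability is at most $\min\{1,C\tau/v\}$. This is at most $C_1/k$ because $k\le2\max\{1,v/\tau\}$.
\end{proof}

\end{document}
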